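\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\CYM{{\sf M}}\def\CYA{{\sf A}}\def\R{{\sf R}}\def\kk{{\sf k}}
\def\F{{\cal F}}\def\D{{\cal D}}\def\E{{\cal E}}
\def\nn{\mathfrak{n}}\def\bb{\mathfrak{b}}\def\dd{\mathfrak{d}}
\def\one{\mathbf{1}}\def\bt{\boldsymbol{\tau}}
\def\Fil{{\rm Fil}}\def\Gr{{\rm Gr}}\def\im{{\rm im}\,}\def\SL{{\rm SL}}

\begin{document}

\begin{center}
{\LARGE\bf Fourier-Jacobi expansions of\\[2mm] Calabi-Yau modular forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Haghighat, Movasati and Yau showed, for four series of two parameter hypergeometric systems, that the coefficients of a Calabi-Yau modular form in the base parameter are quasi-modular up to algebraic extension. We prove such a theorem for every family of Calabi-Yau manifolds with a point of maximal unipotent monodromy, in any dimension and with any number of moduli, along every boundary stratum of elliptic type. The coefficients are algebraic quasi-Jacobi forms of explicit weight and index, and they satisfy an anomaly equation. For hypergeometric systems with arbitrary fibre we compute the field of coefficients exactly. It contains a new transcendental element unless the fibre equation has order two and $a_1+a_2$ is an integer.
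\end{abstract}

\section{Introduction}

The $q$-expansions which mirror symmetry attaches to a family of Calabi-Yau manifolds generate a differential field. Its elements are called Calabi-Yau modular forms, see \cite{Mov,AMSY}. They are rarely automorphic in the classical sense, but classical forms may reappear when some of the parameters tend to the boundary. This was observed in \cite{CFKM} for an elliptic threefold. In \cite{HMY} it was proved for the mirrors of four series of elliptic fibrations over projective spaces, by solving their Picard-Fuchs systems.

In this paper we show that neither the hypergeometric form of the equations nor the existence of a mirror plays any role. The phenomenon is forced by the polarization of the Hodge structure and by the Jordan type of one local monodromy. We also show that it stops there: it fails for the other hypergeometric parameters listed in \cite{HMY}, and for the two parameter K3 fibrations collected in the appendix of that paper.

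\subsection{Main statement}

Let $\bar Z$ be a smooth projective variety of dimension $h$ and let $Z\subset\bar Z$ be the complement of a simple normal crossing divisor. On $Z$ we consider a polarized integral variation of Hodge structure $(H,Q,\Fil^\bullet)$ of weight $n\ge2$, with $\Fil^{n+1}=0$ and $\Fil^n$ of rank one. The primitive middle cohomology of a family of Calabi-Yau $n$-folds is an example. Fix a point $o$ near which the boundary is $z_1\cdots z_h=0$, where the local coordinates $z_a$ are rational functions. Fix also a rational section $\omega$ of $\Fil^n$ which generates its canonical extension at $o$.

We assume that $o$ is a point of maximal unipotent monodromy \cite{Mor}. This means that the local monodromies are unipotent, with logarithms $N_1,\dots,N_h$, and that the weight filtration $W_0\subset\dots\subset W_{2n}$ of $\sum N_a$ has the following shape: $W_0=W_1=\Q\delta_0$, and $W_2$ has a rational basis $\delta_0,\dots,\delta_h$ with $N_a\delta_a=\delta_0$ and $N_a\delta_b=0$ for $b\ne a$. Put
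$$
\Pi^b=Q(\delta_b,\omega),\qquad \tau_a=\frac{\Pi^a}{\Pi^0}=\frac{\log z_a}{2\pi i}+O(1),\qquad \theta_a=z_a\frac{\partial}{\partial z_a}.
$$
As in \cite{HMY}, the field $\CYM$ of Calabi-Yau modular forms is generated over $\C(Z)$ by $\Pi^0$, the $\theta_a\tau_b$, and all their derivatives.

Write $z=(x_1,\dots,x_m,y_1,\dots,y_r)$ with $m,r\ge1$. Let $S\subset\bar Z$ be the closed boundary stratum through $o$ given by $y=0$, and let $N=N_{m+1}+\dots+N_h$.

\begin{defi}\label{def}\rm
The stratum $S$ is \emph{elliptic} if
$$
N^n=0,\qquad N^{n-1}\ne0,\qquad {\rm rank}\,N^{n-2}=m+3.
$$
\end{defi}

If $S$ is a curve, the third condition follows from the first two, see \S\ref{periods}. In mirror language, $N$ comes from the base of a genus one fibration, and $m-1$ counts the extra sections and fibral divisors.

We need some classical functions of $\tau$ and $w=(w_2,\dots,w_m)$. Let $\eta$ be the Dedekind function, $E_2,E_4,E_6$ the Eisenstein series, $\wp$ the Weierstrass function and $\vartheta$ the odd Jacobi theta function. Put $\zeta_k=(\vartheta'/\vartheta)(\tau,w_k)$ and
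$$
\kk_0=\C\left(\frac{E_4}{\eta^8},\ \frac{E_6}{\eta^{12}},\ \frac{\wp(w_k)}{\eta^4},\ \frac{\wp'(w_k)}{\eta^6}\ :\ 2\le k\le m\right).
$$
A rational quadratic form $\mu(w)$ can be written uniquely as $\frac12\sum c_vv^2$, where $v$ runs through the $w_k$ and the $w_k+w_l$, $k<l$. The function $\Theta_\mu=\prod_v(\vartheta(\tau,v)/\eta)^{c_v}$ is a root of a meromorphic Jacobi form, and it has weight $0$ and index $\mu$. For a finite extension $\kk$ of $\kk_0$ we consider the graded ring
$$
\R=\kk[\eta^{2},\eta^{-2},E_2,\zeta_2,\dots,\zeta_m]=\bigoplus_\ell\R_\ell ,
$$
in which $\kk,\eta^2,E_2,\zeta_k$ have weights $0,1,2,1$. We call the elements of $\Theta_\mu\R_\ell$ \emph{algebraic quasi-Jacobi forms} of weight $\ell$ and index $\mu$.

In \S\ref{coord} we obtain, from the classical intersection numbers, rational quadratic forms $\mu_1,\dots,\mu_r$ and new coordinates
\begin{equation}\label{newcoord}
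\tau=\tau_1+\sum_{k=2}^mc_k\tau_k,\qquad w_k=\tau_k,\qquad t_j=\tau_{m+j}+\sum_{a=1}^mc_{ja}\tau_a,
\end{equation}
with rational coefficients, after renumbering the $x_a$. Let $\CYA$ be the $\C(Z)$-algebra generated by $1/\Pi^0$ and by all derivatives of the $z_a$ and of $\Pi^0$ with respect to these coordinates. Its fraction field is $\CYM$. We give weight $0$ to $\C(Z)$ and weight $1$ to $\Pi^0$, and we let $\partial_\tau,\partial_{w_k},\partial_{t_j}$ raise the weight by $2,1,0$. The span of the monomials of weight $\ell$ is denoted by $\CYA_\ell$. Finally, put
$$
P_j=\Theta_{\mu_j}(\tau,w)\,e^{2\pi it_j}.
$$
For $r>1$, Laurent series in $P_1,\dots,P_r$ are understood as iterated Laurent series.

\begin{theo}\label{main}
Let $S$ be an elliptic stratum. There is a finite extension $\kk$ of $\kk_0$ with the following properties.
\begin{enumerate}
\item Every $f\in\CYA_\ell$ has an expansion
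$$
f=\sum_\beta f_\beta(\tau,w)P^\beta,\qquad f_\beta\in\R_\ell .
$$
Thus the coefficient of $e^{2\pi i\beta\cdot t}$ is an algebraic quasi-Jacobi form of weight $\ell$ and index $\sum\beta_j\mu_j$. The sum $\CYA=\sum\CYA_\ell$ is direct, and for every $f\in\CYM$ all $f_\beta$ lie in the fraction field of $\R$.
\item There are periods of the form $\Pi^0\cdot(\tau t_j-\mu_j(w)+\F_j)$, where $\F_j\in\R_{-2}[[P]]$ has no constant term. If $f$ is a rational function on $Z$, or $\Pi^0$, or one of the $\F_j$, then
\begin{equation}\label{anomaly}
\frac{\partial f}{\partial\zeta_k}=0,\qquad
\frac{\partial f}{\partial E_2}=-\frac{2\pi i}{12}\sum_{j=1}^r\F_j\frac{\partial f}{\partial t_j}.
\end{equation}
Here the derivatives on the left act on the coefficients $f_\beta$.
\item The fraction field of $\R$ is finite over the field generated by the constant terms of the elements of $\CYM$.
\end{enumerate}
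\end{theo}

For $m=1$ there are no variables $w$, and the $f_\beta$ are polynomials in $E_2$ with coefficients algebraic over $\C(E_4,E_6)$. So the conclusion of \cite[Theorem 1]{HMY} holds along every boundary curve through $o$ with $N^n=0\ne N^{n-1}$. For the families of \cite{HMY} one finds $t_1=\tau_2+\frac n2\tau_1$, which explains the variable $q_2q_1^{n/2}$ used there. The algebra $\CYA$ gives a grading of the kind left open in that paper.

Our second result concerns the systems
\begin{equation}\label{system}
\begin{aligned}
L_1&=\theta_1^{p-1}(\theta_1-n\theta_2)-a_0z_1(\theta_1+a_1)\cdots(\theta_1+a_p),\\
L_2&=\theta_2^n-z_2\prod_{j=0}^{n-1}(\theta_1-n\theta_2-j),
\end{aligned}
\end{equation}
where $n,p\ge2$, $a_0\ne0$ and $a_1,\dots,a_p\in\C\setminus\Z$. No geometric origin is assumed. They have solutions $\Pi^0=1+O(z)$ and $\Pi^a$ with $2\pi i\,\Pi^a=\Pi^0\log z_a+O(z)$, and these define $\tau_a$, $q_a=e^{2\pi i\tau_a}$ and $\CYM$ as above. The cases treated in \cite{HMY} are $p=2$, $a_1+a_2=1$, $a_2\in\{\frac16,\frac14,\frac13,\frac12\}$.

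Put $x=a_0z_1$ and $\theta=\theta_1$. Let $F,q,u$ be the restrictions of $\Pi^0,\ q_1,\ q_2/z_2$ to $z_2=0$. Then $F$ solves the equation of the fibre,
$$
L=\theta^p-x(\theta+a_1)\cdots(\theta+a_p).
$$
Let $K^{\rm fib}$ be the differential field generated over $\C(x)$ by $F$ and $\theta\log q$, and let $K$ be the differential field generated over $K^{\rm fib}$ by $\theta\log u$. We regard functions of $q_1$ as functions of $x$ by setting $q_1=q(x)$.

\begin{theo}\label{second}
For the system \eqref{system} the following hold.
\begin{enumerate}
\item For each $d\in\Z$, the coefficients of $q_2^d$ in the elements of $\CYM$ form exactly the set $u^{-d}K$.
\item If $p=2$ and $a_1+a_2\in\Z$, then $K=K^{\rm fib}=\C(x,F,\theta F)$. In every other case $\theta\log u$ is transcendental over the field generated by $x$, all solutions of $L$ and their derivatives.
\item Let $p=2$, $s=a_1+a_2$ and $D=q\,d/dq$. Let $\E$ be the power series in $q$ without constant term such that $D^2\E=(Dx)^2/(x(1-x)^2)$. Then
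$$
u\,q^{n/2}=\Big(\frac{z_1}{1-x}\Big)^{n/2}\exp\Big(\frac n2(s-1)\E\Big),\qquad
K=\C\big(x,F,\theta F,(1-x)^s,(s-1)D\E\big).
$$
\end{enumerate}
\end{theo}

When $L$ is a modular equation, $K^{\rm fib}$ has the same algebraic closure as the field of quasi-modular forms. Of the $28$ such pairs $(a_1,a_2)$ listed in \cite[Table 2]{HMY}, only four have an integer sum. For the other $24$, the constant term of $\theta_1\tau_2\in\CYM$ is therefore not algebraic over quasi-modular forms, and the only new generator needed is the integral $D\E$ of a form of weight four. Quasi-modularity fails in the same way for the K3 fibrations numbered $1,6,7,8$ in \cite[Appendix C]{HMY}, which have $p=3$.

The finite extension in Theorem \ref{main} cannot be omitted. For $(a_0,a_1,a_2)=(432,\frac56,\frac16)$ one has $F=E_4^{1/4}$ and $1-2x=E_6/E_4^{3/2}$, so that $K=\C(E_2,E_4^{1/4},E_6)$. Hence \cite[Theorem 1]{HMY} must itself be read with ``algebraic over the field'' in place of ``in the field'', as it is stated in the survey \cite{Hag}.

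\subsection{Motivation}

For elliptic threefolds in toric varieties, quasi-modularity and anomaly equations were studied in \cite{KMW,AS,HKK}, following \cite{HST}. For fourfolds they were studied in \cite{HMY,CKS1}. The papers \cite{CKS1,Sch,CKS2,PS} explain these properties, and the appearance of Jacobi forms, through monodromies obtained from Fourier-Mukai transforms of a genus one fibred mirror. On the A-side, Oberdieck and Pixton \cite{OP} formulated quasi-Jacobi properties and anomaly equations for Gromov-Witten classes of elliptic fibrations. The shape of \eqref{anomaly} is the one predicted by these works. What is new in Theorem \ref{main} is that it is proved for all Calabi-Yau modular forms and for an arbitrary variation of Hodge structure. We make no statement about Gromov-Witten invariants or higher genus, and we do not locate the poles of the $f_\beta$.

For $n=2$, Theorem \ref{main} is a version of the classical Fourier-Jacobi expansion on orthogonal groups \cite{Gri}. Limit periods and quasi-Jacobi forms in the genus two case are studied in \cite{Cao}. Our proof reduces the general case to a similar picture: in the limit, $H/\ker N^{n-2}$ behaves like the cohomology of a degenerating K3 surface. The relation between normal bundles of boundary strata and theta bundles, which underlies Proposition \ref{algebraic}, is due in general form to Green, Griffiths and Robles \cite{GGR}. Expansions for K3 fibrations were studied in \cite{LY,DPS}. Their failure to be quasi-modular is expected from the monodromy of the heterotic one-loop prepotential \cite{AFGNT}.

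\section{Preliminaries}

\subsection{Limit mixed Hodge structures}

Consider a point of $\bar Z$ at which the boundary is $s_1\cdots s_k=0$. After a base change $s_a\mapsto s_a^e$ the local monodromies are unipotent, say with logarithms $N'_a$. We use the following facts, see \cite[(4.5), (4.12), (6.16)]{Schmid}, \cite[Theorem 3.3]{CK} and \cite{Del}.

\begin{itemize}
\item[(H1)] The canonical extension of $H$ is algebraic, and the connection has logarithmic poles with nilpotent residues. The Hodge filtration extends to it. In a flat frame, a local generator of $\Fil^n$ has the form $\exp(-\sum\frac{\log s_a}{2\pi i}N'_a)\psi$, with $\psi$ holomorphic and $\psi(0)\ne0$.
\item[(H2)] The weight filtration $W(M)$, centred at $n$, is the same for all positive combinations $M$ of the $N'_a$. Together with the limit Hodge filtration, in which $\Fil^n=\C\psi(0)$, it is a mixed Hodge structure. The $N'_a$ are morphisms of type $(-1,-1)$, and $Q$ is a morphism to $\Q(-n)$. Up to sign, $Q(\cdot,M^l\cdot)$ polarizes the primitive part $\ker M^{l+1}$ of $\Gr^{W(M)}_{n+l}$.
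\item[(H3)] If $M$ is a positive combination of $N'_1,\dots,N'_{k-1}$, then $W(M+N'_k)$ induces on $\Gr_l^{W(M)}$ the weight filtration of $N'_k$ centred at $l$.
\end{itemize}

Every period has an expansion $\Pi=\sum_\beta y^\beta\Pi_\beta$, where the $\Pi_\beta$ are polynomials in $\log y$. We call $\Pi_0$ its \emph{limit}. The limits are the periods of $\exp(-\sum\frac{\log y_j}{2\pi i}N_{m+j})\,\omega_S$, where $\omega_S$ is obtained from $\omega$ by removing this exponential and setting $y=0$.

Let $S^\circ\subset S$ be a dense Zariski open set which meets no further boundary component, and along which the $z_a$ give local coordinates and $\omega$ is a generator. The vector $\omega_S$ continues analytically along all paths in $S^\circ$. Its monodromy group $\Gamma$ preserves $H_\Z$ and $Q$, and commutes with the $N_{m+j}$.

\subsection{Modular forms and theta functions}\label{modular}

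Given $\mu=(\mu_1,\dots,\mu_r)$, with $\mu(\cdot,\cdot)$ the associated bilinear map, the Jacobi group acts on $(\tau,w,t)$ by
\begin{align}
(\tau,w,t)&\mapsto\Big(\frac{a\tau+b}{c\tau+d},\ \frac{w}{c\tau+d},\ t-\frac{c\,\mu(w)}{c\tau+d}\Big),\qquad ad-bc=1,\label{J1}\\
(\tau,w,t)&\mapsto\big(\tau,\ w+\lambda\tau+\nu,\ t+\mu(\lambda)\tau+2\mu(\lambda,w)+\kappa\big).\label{J2}
\end{align}
If all the parameters are integers, the functions
$$
\xi_1=E_4/\eta^8,\qquad \xi_k=\wp(w_k)/\eta^4\quad(2\le k\le m),\qquad P_j
$$
are invariant up to roots of unity of bounded order \cite{EZ}. The field $\kk_0$ is finite over $\C(\xi_1,\dots,\xi_m)$. For $(a,b,d)=(1,0,1)$ and $c\in12\Z$, the substitution \eqref{J1} fixes $\kk_0$ and gives
\begin{equation}\label{law}
\eta^2\mapsto(c\tau+1)\eta^2,\quad E_2\mapsto(c\tau+1)^2E_2+\tfrac{12}{2\pi i}c(c\tau+1),\quad \zeta_k\mapsto(c\tau+1)\zeta_k+2\pi icw_k.
\end{equation}
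The substitution \eqref{J2} gives $\zeta_k\mapsto\zeta_k-2\pi i\lambda_k$.

The functions $\eta^2,E_2,\zeta_k,\tau,w_k,t_j$ are algebraically independent over $\kk_0$. Indeed, their ideal of relations is stable under a Zariski dense subgroup of the Jacobi group, and the formulas above show that the Jacobi group acts on these variables with open orbits wherever $\eta\ne0$.

The ring $\C[E_2,E_4,E_6,\zeta,\wp,\wp']$ is stable under $\partial_\tau$ and $\partial_w$, which raise weights by $2$ and $1$, see \cite{Lib}. This follows from Ramanujan's equations, from $\zeta'=-\wp-\frac{\pi^2}3E_2$, and from the heat equation $4\pi i\,\partial_\tau\zeta=2\zeta\zeta'+\zeta''$. Derivations extend uniquely to $\kk$, and the addition formulas express $\zeta$ and $\wp$ at $w_k+w_l$ through their values at $w_k$ and $w_l$. Therefore
\begin{equation}\label{weights}
\partial_\tau\R_\ell\subset\R_{\ell+2},\quad\partial_{w_k}\R_\ell\subset\R_{\ell+1},\quad
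\partial_\tau\log\Theta_\mu\in\R_2,\quad\partial_{w_k}\log\Theta_\mu\in\R_1 .
\end{equation}

\subsection{Insertion of the mirror map}

The following proposition serves for both theorems. Let $\Sigma_1,\dots,\Sigma_h$ be independent linear combinations of the $\tau_a$. Let $\sigma_b$ be their limits and $\partial_b=\partial/\partial\sigma_b$. An \emph{expansion operator} is a series $\D=1+\sum_{\beta\ne0}y^\beta D_\beta$ with $D_\beta\in\C(S)[\theta_1,\dots,\theta_h]$. Let $R_\ell$, $\ell\in\Z$, be spaces of germs of meromorphic functions of $x$ with $\C(S)\subset R_0$ and $R_\ell R_{\ell'}\subset R_{\ell+\ell'}$, and let $d_1,\dots,d_h$ be integers.

\begin{prop}\label{insertion}
Assume that
\begin{itemize}
\item[(a)] for each $b$ there is an expansion operator with $\Pi^0=\D\Pi^0_0$ and $\Pi^0\Sigma_b=\D(\Pi^0_0\sigma_b)$;
\item[(b)] $\theta_aR_\ell\subset R_\ell$, \ $(\Pi^0_0)^{\pm1}\in R_{\pm1}$, \ $\theta_a\sigma_b\in R_{-d_b}$ \ and \ $\partial_b\log z_a\in R_{d_b}$.
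\end{itemize}
Then $(\Pi^0)^{\pm1}\in R_{\pm1}[[y]]$, and $\varepsilon_b=\Sigma_b-\sigma_b$ lies in $R_{-d_b}[[y]]$ and has no constant term. The substitution
$$
T:\ g(\sigma)\mapsto g(\Sigma)=\sum_\alpha\frac{\varepsilon^\alpha}{\alpha!}\,\partial^\alpha g
$$
is a bijection of each $R_\ell[[y]]$, and $\frac{\partial}{\partial\Sigma_b}T=T\partial_b$.
\end{prop}

\begin{proof}
The claim on $\Pi^0$ is immediate from (a) and (b). By the Leibniz rule, $D_\beta(\Pi^0_0\sigma_b)-\sigma_bD_\beta\Pi_0^0\in R_{1-d_b}$. Summing over $\beta\neq0$ gives the claim on $\varepsilon_b$. The derivation $\partial_b=\sum_a(\partial_b\log z_a)\theta_a$ maps $y^\beta R_\ell$ to $y^\beta R_{\ell+d_b}$. Hence the Taylor series converges $y$-adically and preserves $R_\ell[[y]]$. It changes $y^\beta g$ only by terms of higher order in $y$, so it is bijective. The last identity is the chain rule.
\end{proof}

Thus $T^{-1}f$ is the expansion of $f$ in the mirror coordinates.

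\section{Proof of Theorem \ref{main}}

\subsection{Intersection numbers and coordinates}\label{coord}

Let $\nn$ be the $\Q$-span of all the $N_a$. Let $\bb\subset\nn$ be the span of $N_{m+1},\dots,N_h$, and $\bb^+$ the set of their positive rational combinations. For $M\in\bb^+$ we have $W(M)=W(N)$, so $M$ and $N$ have the same Jordan type.

\begin{prop}\label{hodge}
Assume $N^n=0\ne N^{n-1}$, and let $M\in\bb^+$.
\begin{enumerate}
\item The space $V=H/\ker M^{n-1}=\Gr^{W(N)}_{2n-1}$ has dimension two. At every point of $S^\circ$, the image of $\omega_S$ in $V$ is not a multiple of a real vector. The form $Q(\cdot,M^{n-2}\cdot)$ is definite on $\Gr^{W(N)}_{2n-2}$.
\item Every product of $n-1$ elements of $\bb$ is a multiple of $N^{n-1}$. In particular, $BM^{n-2}=\chi_M(B)M^{n-1}$ defines a linear form $\chi_M$ on $\bb$.
\item The forms $\chi_M$, $M\in\bb^+$, span $\bb^*$.
\end{enumerate}
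\end{prop}

\begin{proof}
We apply (H2) at a point of $S^\circ$. The weights lie between $1$ and $2n-1$. The space $V$ is a nonzero Hodge structure of weight $2n-1$, and so it has types $(n,n-1)$ and $(n-1,n)$. Since $\Fil^n=\C\omega_S$, the dimension is two and $\omega_S$ spans the $(n,n-1)$ part. No other graded piece meets $\Fil^n$. So $\Gr_{2n-2}$, which is primitive, has type $(n-1,n-1)$, and its polarization is definite.

A product $B_1\cdots B_{n-1}$ lowers weights by $2n-2$. Hence $Q(\cdot,B_1\cdots B_{n-1}\cdot)$ factors through $V$. This form is skew, and all skew forms on $V$ are proportional. This proves the second item.

Suppose that $B\in\bb$ and $BM^{n-2}=0$ for all $M\in\bb^+$. If $n=2$, then $B=0$. If $n\ge3$, differentiation in the direction $B$ gives $B^2M^{n-3}=0$. The vector $B\omega_S$ has pure type $(n-1,n-2)$ in the Deligne splitting. It is primitive, because $M^{n-2}B\omega_S=0$. Moreover
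$$
Q(B\omega_S,M^{n-3}B\bar\omega_S)=-Q(\omega_S,B^2M^{n-3}\bar\omega_S)=0 .
$$
By the polarization, $B\omega_S=0$. But the coefficient of $N_a$ in $B$ equals $-Q(\delta_a,B\omega_S)/\Pi^0_0$, and so $B=0$.
\end{proof}

Choose $\one\in H_\Q$ with $Q(\delta_0,\one)=1$ and $Q(\delta_a,\one)=0$ for $a\ge1$. Since $W_2^\perp=W_{2n-3}$, we have
\begin{equation}\label{decomp}
H=\Q\one\oplus\nn\one\oplus W_{2n-3},\qquad \frac{\omega}{\Pi^0}-e^{-\bt}\one\in W_{2n-3},\qquad \bt:=\sum\tau_aN_a .
\end{equation}
The classical intersection numbers are defined by $B_1\cdots B_n\one=\langle B_1\cdots B_n\rangle\delta_0$ for $B_k\in\nn$. They vanish if all $B_k$ lie in $\bb$. The operator $N^{n-1}$ has rank two and kills $W_{2n-3}$, so it does not kill $\nn\one$. After renumbering the $x_a$ we may therefore assume $\langle N_1N^{n-1}\rangle\ne0$.

Fix $M_1,\dots,M_r\in\bb^+$ such that the $\chi_{M_j}$ form a basis of $\bb^*$. From now on $M$ is one of these elements. Define a symmetric bilinear map $\pi:\nn\times\nn\to\bb$ by
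$$
\langle BB'M^{n-2}\rangle=\chi_M(\pi(B,B'))\,\langle N_1M^{n-1}\rangle,\qquad M=M_1,\dots,M_r .
$$
For $2\le k\le m$ put $c_k=\langle N_kN^{n-1}\rangle/\langle N_1N^{n-1}\rangle$, and put
$$
A_1=N_1-\tfrac12\pi(N_1,N_1),\qquad A_k=N_k-c_kN_1-\pi(N_1,N_k-c_kN_1).
$$
By Proposition \ref{hodge}, for $B,B'\in\bb$ we have $\pi(A_1,B)=B$ and $\pi(A_k,B)=\pi(B,B')=0$. It follows that $\pi(A_1,A_1)=\pi(A_1,A_k)=0$. We define the coordinates \eqref{newcoord} and the forms $\mu_j$ by
\begin{equation}\label{defcoord}
\bt=\tau A_1+\sum_{k=2}^mw_kA_k+\sum_{j=1}^rt_jN_{m+j},\qquad
\tfrac12\pi(\bt,\bt)=\sum_{j=1}^r\big(\tau t_j-\mu_j(w)\big)N_{m+j}.
\end{equation}
We write $t_M=\sum_jt_j\chi_M(N_{m+j})$, and define $\mu_M$ in the same way.

\subsection{Periods and their expansions}\label{periods}

On $H_M=H/\ker M^{n-2}$ the form $Q_M=Q(\cdot,M^{n-2}\cdot)$ is symmetric and non-degenerate.

\begin{prop}\label{quadric}
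The space $H_M$ has rational coordinates $(X_0,X_\tau,X_w,X_t,X_\infty)$ in which $Q_M$ is a multiple of $X_0X_\infty-X_\tau X_t+\mu_M(X_w)$, the operator $M$ acts by $X\mapsto-(0,0,0,X_0,X_\tau)$, and
\begin{equation}\label{vector}
\omega=\Pi^0\cdot\big(1,\ \tau,\ w,\ t_M,\ \tau t_M-\mu_M(w)+\F_M\big).
\end{equation}
The function $\F_M$ has limit zero.
\end{prop}

\begin{proof}
We have $M^{n-2}W_{2n-3}\subset W_1=\Q\delta_0$. So the image of $W_{2n-3}$ in $H_M$ is the line spanned by $A_1M\one$. In $H_M$ we also have
$$
B\one=\chi_M(B)M\one\quad(B\in\bb),\qquad BB'\one=\chi_M(\pi(B,B'))A_1M\one\quad(B,B'\in\nn),
$$
and triple products vanish. By \eqref{decomp}, the $m+3$ vectors
$$
\one,\quad -A_1\one,\quad -A_k\one,\quad -M\one,\quad A_1M\one
$$
span $H_M$. They form a basis by the rank condition in Definition \ref{def}. The last vector is isotropic and is not orthogonal to $\one$. Adding a rational multiple of it to $\one$, we may assume that $\one$ is isotropic in $H_M$.

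By \eqref{defcoord}, the vector $e^{-\bt}\one$ has coordinates $(1,\tau,w,t_M,\tau t_M-\mu_M(w))$. It is isotropic for all $\bt$, and this determines $Q_M$ up to a factor. Differentiating with respect to $t_M$ gives the action of $M$, and \eqref{decomp} gives \eqref{vector}. Finally, $\F_M$ is a constant multiple of $Q_M(\omega,\omega)/(\Pi^0)^2$. By (H2) we have $M^{n-2}\omega_S\in\Fil^2$, which is orthogonal to $\Fil^n$. So the limit of $\F_M$ is zero.
\end{proof}

The first paragraph of this proof shows that $N^n=0\ne N^{n-1}$ alone implies ${\rm rank}\,N^{n-2}\le m+3$. The two Jordan blocks of size $n$ give ${\rm rank}\,N^{n-2}\ge4$. So the rank condition is automatic for $m=1$.

\begin{prop}\label{operator}
There is an expansion operator $\D$, depending on $M$, such that $\Pi=\D\Pi_0$ for all $m+3$ entries $\Pi$ of \eqref{vector}.
\end{prop}

\begin{proof}
Take an algebraic frame $\omega=\omega_1,\omega_2,\dots$ of the canonical extension near the generic point of $S$. For a flat section $\delta$ let $v(\delta)$ be the column of periods $Q(\delta,\omega_k)$. Then $\theta_av=C_av$, where the matrices $C_a$ have entries in $\C(S)[[y]]$. Write $v=\sum y^\beta v_\beta$ and $C_a^0=C_a|_{y=0}$. We have $\theta_av_0=C_a^0v_0$, and the $C^0_{m+j}$ are nilpotent.

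We claim that $v_\beta=G_\beta v_0$, with matrices $G_\beta$ over $\C(S)$ independent of $\delta$. Choose $j$ with $\beta_j>0$ and put $C=C^0_{m+j}$. By induction, $(\beta_j+\theta_{m+j}-C)v_\beta=Gv_0$ for some $G$ over $\C(S)$. The equation $\beta_jG_\beta+[G_\beta,C]=G$ has a solution, since $C$ is nilpotent. The operator $\beta_j+\theta_{m+j}-C$ kills $v_\beta-G_\beta v_0$, and it is injective on polynomials in $\log y$. This proves the claim.

The entries of \eqref{vector} are the periods of a basis of $\im M^{n-2}$. Under $\delta\mapsto v_0(\delta)$, the operator $N_{m+j}$ corresponds to $2\pi iC^0_{m+j}$. Hence the vectors $v_0(\delta)$, $\delta\in\im M^{n-2}$, span a subspace $U$ of dimension $m+3$ which is defined over $\C(S)$. Each derivative $\theta^\alpha$ of the first entry of $v_0$ is a $\C(S)$-linear form in $v_0$. The limits of the entries of \eqref{vector} are linearly independent over $\C$, because the limits of the $\tau_a$ are local coordinates. So no nonzero vector of $U$ is killed by all these linear forms, and they span $U^*$. In particular, on $U$ the first row of $G_\beta$ is a $\C(S)$-linear combination of them. This combination is $D_\beta$.
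\end{proof}

\subsection{Monodromy and algebraicity}

In the rest of this section, $\sigma=(\tau,w,t)$ denotes the \emph{limits} of the coordinates \eqref{newcoord}, and the coordinates themselves are written $\Sigma=(\Sigma_\tau,\Sigma_w,\Sigma_t)$. Then $(\tau,w)$ are local coordinates on $S^\circ$ near $o$, and $P_j=g_jy_j$, where $g_j$ is a function of $x$.

The map $H_M\to V$ is given by $(X_0,X_\tau)$. By Proposition \ref{hodge}, on the whole universal cover of $S^\circ$ we have $\Pi^0_0\ne0$ and ${\rm Im}\,\tau\ne0$. Letting $x_1\to0$ near $o$, we see that ${\rm Im}\,\tau>0$.

\begin{prop}\label{algebraic}
The functions $\xi_1,\dots,\xi_m$, \ $\Pi^0_0/\eta^2$ \ and \ $g_1,\dots,g_r$ are algebraic over $\C(S)$.
\end{prop}

\begin{proof}
Since the $\chi_M$ form a basis, we may replace the $g_j$ by the functions $g_M=\Theta_{\mu_M}e^{2\pi it_M}$, taken at $y_1=\dots=y_r=1$. We fix $M$ and work in $H_M$.

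\emph{Finitely many branches.} The group $\Gamma$ acts on $H_M$ by isometries which commute with $M$ and preserve a lattice. The space $\ker M/\im M=\Gr_{2n-2}^{W(N)}$ is definite. So a subgroup of finite index acts trivially on it and has integer matrices in the coordinates of Proposition \ref{quadric}.

An element of this subgroup preserves the skew form $Q_M(\cdot,M\cdot)$, and so it acts on $(X_\tau,X_0)$ by some $\gamma\in\SL(2,\Z)$. Let $\gamma$ act in the same way on $(X_\infty,X_t)$, and trivially on $X_w$. This integral isometry induces \eqref{J1} on $(\tau,w,t_M)$ and multiplies $\Pi^0_0$ by $c\tau+d$. What remains is trivial on $V$ and on $\ker M/\im M$. It is therefore a transformation \eqref{J2} with integer parameters, and it fixes $\Pi^0_0$. By \S\ref{modular}, a suitable power of each of our functions is a meromorphic function on $S^\circ$ with finitely many branches.

\emph{Behaviour at the boundary.} Take a general point of a divisor $\{s=0\}$ of $S$ outside $S^\circ$, and any branch of $\omega_S$ near it. Replace the $y_j$ by local equations of the boundary divisors and $\omega$ by a local generator. This does not change $\tau$ and $w$, and it multiplies $\Pi^0_0$ and $e^{2\pi it_M}$ by rational powers of rational functions on $S$. After a base change in $s$, (H1) gives
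$$
\omega_S=\exp\Big(-\frac{\log s}{2\pi i}N'\Big)\psi,
$$
where $\psi$ is holomorphic and $N'$ is rational, possibly zero.

By (H2), $H_M$ carries a mixed Hodge structure with weight filtration $W'$ induced by $W(M+N')$. Its $\Fil^n$ is spanned by the image of $\psi(0)$. The form $Q_M$ pairs the type $(k,l)$ with the type $(2n-2-k,2n-2-l)$. So all types have $n-2\le k,l\le n$. By (H3) there are two cases.

If $N'=0$ on $V$, then $V$ has types $(n,n-1)$ and $(n-1,n)$. As $\dim\Fil^n\le1$, these exhaust the types of $H_M$ with $k=n$ or $l=n$. By duality, $H_M$ has weights $2n-1$, $2n-2$, $2n-3$ only, and $W'_{2n-2}=\ker M$. So $N'$ kills $\ker M$, and $Q_M(\cdot,N'\cdot)$ is a skew form on $V$. Hence $N'$ is a rational multiple of $M$ on $H_M$. Moreover, the image of $\psi(0)$ in $V$ is not a multiple of a real vector. Thus $\Pi^0_0,\tau,w$ are holomorphic at $s=0$, with $\Pi^0_0\ne0$ and ${\rm Im}\,\tau>0$ there, and $e^{2\pi it_M}$ is a rational power of $s$ times a unit.

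If $N'\ne0$ on $V$, then $V$ has types $(n,n)$ and $(n-1,n-1)$. The same reasoning shows that $H_M$ has weights $2n$, $2n-2$, $2n-4$ only, and that the two extreme pieces have dimension one. The rational hyperplane $W'_{2n-2}$ contains $\ker M$ and does not contain $\psi(0)$. We apply an integral transformation \eqref{J1}, which changes our functions only by roots of unity, and so arrange that this hyperplane is $\{X_0=0\}$. Then $\Pi^0_0$ is a holomorphic unit. The operator $N'$ is skew and lowers $W'$ by two. It therefore generates a translation of $(\tau,w,t_M)$, and
$$
(\tau,w,t_M)=(a,b,c)\,\frac{\log s}{2\pi i}+\text{holomorphic},
$$
with rational $a,b,c$. We have $a\ne0$ because $N'\ne0$ on $V$, and $a>0$ because ${\rm Im}\,\tau>0$. In the series
$$
\vartheta(\tau,v)=\sum_{\nu\in\Z+\frac12}\pm e^{\pi i\nu^2\tau+2\pi i\nu v},\qquad v=w_k\ \text{ or }\ w_k+w_l,
$$
the exponents of $s$ are then bounded below and have bounded denominators.

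In both cases, after a further base change, $\eta$, the Eisenstein series, $e^{2\pi it_M}$, and the $\vartheta(\tau,v)$ with their $v$-derivatives are meromorphic at $s=0$. Hence so are the powers considered above. The elementary symmetric functions of their branches are thus meromorphic on $S$ outside codimension two. They extend to $S$ by Levi's theorem, and they are rational because $S$ is projective.
\end{proof}

\subsection{The differential ring}

The $\xi_a$ are algebraically independent and $\dim S=m$. So $\C(S)$ is algebraic over $\C(\xi_1,\dots,\xi_m)$, and
$$
\kk=\kk_0\big(\C(S),\ \Pi^0_0/\eta^2,\ g_1,\dots,g_r\big)
$$
is a finite extension of $\kk_0$. With this choice we have $\R_\ell[[y]]=\R_\ell[[P]]$. Let $d_b=2,1,0$ for $\sigma_b=\tau,w_k,t_j$.

\begin{prop}\label{ring}
The hypotheses of Proposition \ref{insertion} hold for the spaces $\R_\ell$ and the coordinates $\tau,w_k,t_{M_j}$. Moreover $\F_M\in\R_{-2}[[y]]$.
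\end{prop}

\begin{proof}
Hypothesis (a) is Proposition \ref{operator}. Consider the Jacobian matrix of $(\xi,\log P)$ with respect to $\sigma$. By \eqref{weights}, the derivatives with respect to $\sigma_b$ lie in $\R_{d_b}$. The matrix is triangular. Up to constants, its diagonal entries are $E_6/\eta^8$, $\wp'(w_k)/\eta^4$ and $1$, and these are units of $\R$. So the derivations
\begin{equation}\label{derivations}
\frac{\partial}{\partial\xi_a},\qquad\frac{\partial}{\partial\log P_j}
\end{equation}
lie in $\sum_b\R_{-d_b}\partial_b$. They are related to the $\theta_a$ by an invertible matrix over $\kk$. Together with \eqref{weights} and $\Pi_0^0\in\kk\eta^2$, this gives (b).

Now let $\D$ be the operator attached to $M$, and let $\sigma_b,\sigma_c$ be among $\tau,w_k,t_M$. The Leibniz rule gives
$$
\D(\Pi^0_0\sigma_b\sigma_c)=\Pi^0\,(\sigma_b\sigma_c+\sigma_b\varepsilon_c+\sigma_c\varepsilon_b+\varepsilon_{bc})=\Pi^0\,(\Sigma_b\Sigma_c+\varepsilon_{bc}-\varepsilon_b\varepsilon_c),
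$$
where $\varepsilon_{bc}\in\R_{-d_b-d_c}[[y]]$ has no constant term. Every monomial of $\tau t_M-\mu_M(w)$ has $d_b+d_c=2$. So the last entry of \eqref{vector} shows that $\F_M\in\R_{-2}[[y]]$.
\end{proof}

By Proposition \ref{insertion}, the $z_a$ and $(\Pi^0)^{\pm1}$ have expansions of weights $0$ and $\pm1$, and differentiation with respect to $\Sigma_b$ raises the weight by $d_b$. A rational function on $Z$ is a quotient of two elements of $\C(S)[[y]]$. The map $T^{-1}$ does not change the lexicographically lowest term of the denominator, whose coefficient is a unit of $\R_0$. So the quotient has a Laurent expansion over $\R_0$. This proves the first item of Theorem \ref{main}; the sum $\sum\CYA_\ell$ is direct because $\R$ is graded. The functions $\F_j$ of the second item are defined by $\F_M=\sum_j\F_j\chi_M(N_{m+j})$.

For the third item, consider the restrictions to $S$ of those elements of $\CYM$ which are quotients of elements of $\CYM\cap\R[[y]]$ with denominator not vanishing on $S$. They form a field of constant terms, which contains $\C(S)$ and $\Pi^0_0$ and is stable under $\partial_\tau$ and $\partial_{w_k}$. Its algebraic closure contains $\kk$ and $\eta^2$, hence $E_2$ and $\wp(w_k)$. It also contains $\zeta_k$, since by the heat equation $\partial_\tau\wp$ is linear in $\zeta$ with leading coefficient $\wp'/2\pi i$. As the fraction field of $\R$ is finitely generated, the third item follows.

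\subsection{The anomaly equation}

\begin{prop}\label{derivation}
There is a derivation $\dd$ of $\R[\tau,w,t][[P]]$ which kills $\kk$ and the $P_j$, commutes with the $\theta_a$, and satisfies
\begin{gather*}
\dd\tau=-\tau^2,\qquad\dd w_k=-\tau w_k,\qquad\dd t_j=-\mu_j(w),\\
\dd=\ell\tau+\frac{12}{2\pi i}\frac{\partial}{\partial E_2}+2\pi i\sum_kw_k\frac{\partial}{\partial\zeta_k}\quad\text{on }\R_\ell .
\end{gather*}
\end{prop}

\begin{proof}
The formulas define a derivation, by the algebraic independence in \S\ref{modular}. They are the derivatives at $c=0$ of \eqref{J1} and \eqref{law}. For $c\in12\Z$ this substitution fixes $\kk_0$ and the forms $d\log P_j$, so it commutes with the derivations \eqref{derivations}. On the generators, this commutation is a rational identity in $c$. It holds for infinitely many values of $c$, and so we may differentiate it at $c=0$. The commutator of $\dd$ with a derivation \eqref{derivations} thus vanishes on $\kk_0$ and on the generators, hence everywhere. The $\theta_a$ are $\kk$-linear combinations of \eqref{derivations}.
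\end{proof}

A direct computation on the limits of the entries of \eqref{vector} gives
$$
\dd X_0=X_\tau,\qquad\dd X_t=X_\infty,\qquad\dd X_\tau=\dd X_w=\dd X_\infty=0 .
$$
Since $\dd$ commutes with $\D$, the same equations hold for the entries themselves. Consequently
\begin{equation}\label{dSigma}
\dd\Sigma_\tau=-\Sigma_\tau^2,\qquad\dd\Sigma_{w_k}=-\Sigma_\tau\Sigma_{w_k},\qquad\dd\Sigma_{t_j}=-\mu_j(\Sigma_w)+\F_j .
\end{equation}
They also give $\dd f=\ell\,\Sigma_\tau f$ in each of the following cases: $f\in\C(S)[[y]]$ and $\ell=0$; \ $f=\Pi^0$ and $\ell=1$; \ $f=\F_j$ and $\ell=-2$.

Put $\dd_0=\dd-\sum_b(\dd\sigma_b)\partial_b$. The commutator $[\dd_0,\partial_b]$ is a combination of the $\theta_a$ which kills every $\sigma_c$, so it is zero. Applying $\dd$ to the Taylor series defining $T$, we obtain
$$
\dd\,Tg=T\dd_0g+\sum_b(\dd\Sigma_b)\,T\partial_bg=T\dd g+\sum_j\F_j\,T\partial_{t_j}g,
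$$
where the second equality uses \eqref{dSigma}. Take $f=Tg$ to be one of the functions just listed, with $g\in\R_\ell[[P]]$. The left hand side is then $T(\ell\tau g)$, and therefore
$$
\frac{12}{2\pi i}\frac{\partial g}{\partial E_2}+2\pi i\sum_kw_k\frac{\partial g}{\partial\zeta_k}+\sum_j(T^{-1}\F_j)\,\partial_{t_j}g=0 .
$$
The $w_k$ are algebraically independent over $\R$, so this identity splits into the equations \eqref{anomaly}. These equations pass to quotients, and hence hold on all of $\C(Z)$. Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{second}}

\subsection{Solutions of the system}

Put
$$
c(k,d)=\frac{\Gamma(a_1+k)\cdots\Gamma(a_p+k)}{\Gamma(1+k)^{p-1}\,\Gamma(1+k-nd)\,\Gamma(1+d)^n}.
$$
The Frobenius series $z_1^{\rho_1}z_2^{\rho_2}\sum_{k,d\ge0}c(k+\rho_1,d+\rho_2)x^kz_2^d/c(\rho_1,\rho_2)$ solves \eqref{system} modulo $(\rho_1,\rho_2)^2$. Its value and its first derivatives at $\rho=0$ are $\Pi^0$ and $2\pi i\,\Pi^a$. For each of these solutions $\Pi=\sum z_2^d\Pi_d$, the equation $L_2\Pi=0$ reads
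$$
(d+\theta_2)^n\,\Pi_d=\prod_{j=0}^{n-1}\big(\theta_1-n\theta_2-n(d-1)-j\big)\,\Pi_{d-1}.
$$
Since $\theta_2^2\Pi_d=0$, the operator on the left is inverted by $d^{-n}(1-n\theta_2/d)$. So a single expansion operator recovers all three solutions from their limits.

Proposition \ref{insertion} now applies with $R_\ell=K$ for all $\ell$. It shows that every $f\in\CYM$ is a Laurent series in $q_2/u$ with coefficients in $K$. Conversely, every $g\in K$ is the restriction to $z_2=0$ of some $f\in\CYM$, since this is true for the generators of $K$. The coefficient of $q_2^d$ in $z_2^df$ is then $u^{-d}g$. This proves the first item.

Put $Y=F\log u$. The limit of the equation $L_1\Pi^2=0$ is
\begin{equation}\label{nonhom}
LY=n\,\theta^{p-1}F,\qquad Y(0)=0 .
\end{equation}

\subsection{The nonhomogeneous equation of order two}

Let $p=2$ and $s=a_1+a_2$. For any function $\phi$ we have
$$
\theta\big((1-x)^sF^2\,\theta(\phi/F)\big)=(1-x)^{s-1}F\cdot L\phi .
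$$
Taking $\phi=F\log q$ gives $D=(1-x)^sF^2\theta$. Taking $\phi=Y$ and integrating by parts gives
$$
D\log u=\frac n2\Big((1-x)^{s-1}F^2-1+(s-1)\int_0^x(1-x)^{s-2}F^2dx\Big).
$$
The first term in the bracket is $D\log\frac{x}{1-x}$, and the integral is $D\E$. One more integration proves the third item. In particular, $K=K^{\rm fib}=\C(x,F,\theta F)$ for $s=1$.

We next show that the condition $\theta\log u\in\C(x,F,\theta F)$ is not affected by $a_1\mapsto a_1+1$. Modulo $\rho^2$, the series $F_\rho=F+\rho Y/n$ equals ${}_2F_1(a_1,a_2;1-\rho;x)$, and $(\theta+a_1)/a_1$ transforms it into the series with parameter $a_1+1$. So the column $(F_\rho,\theta F_\rho)$ is multiplied by a matrix $C_0+\rho C_1$ with entries in $\C(x)$. Both Gauss equations are irreducible, since $a_1,a_2\notin\Z$, and so $C_0$ is invertible. Hence the field $\C(x,F,\theta F)$ does not change. The Wronskian $F\theta Y-Y\theta F=F^2\theta\log u$ is multiplied by $\det C_0$, up to adding an element of this field. This proves the first half of the second item.

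\subsection{The differential Galois group}

Let $p$ be arbitrary and $s=a_1+\dots+a_p$. Let $V$ now denote the solution space of $L$, let $\Omega$ be its Picard-Vessiot field, and let $\sf G$ be its Galois group. Since no $a_j$ is an integer, $V$ is irreducible \cite[\S3]{BH}, and so $\sf G$ is reductive. The monodromy at $x=0$ is a single unipotent Jordan block, and it lies in the identity component ${\sf G}^0$. So $V$ is both semisimple and indecomposable under ${\sf G}^0$, that is, irreducible.

Let $\tilde V$ be the module of solutions of $L_\rho=L-\rho\,\theta^{p-1}$ over $\C[\rho]/(\rho^2)$. It is free of rank $p$, and it contains $F+\rho Y/n$ by \eqref{nonhom}. Its Galois group $\tilde{\sf G}$ maps onto $\sf G$. The kernel is $1+\rho\,\mathfrak u$, where $\mathfrak u\subset{\rm End}\,V$ is a $\sf G$-stable subspace. The element $1+\rho X$ sends $Y$ to $Y+nXF$.

Suppose that $\theta\log u=\theta(Y/F)$ is algebraic over $\Omega$. Then it is fixed by the connected group $1+\rho\,\mathfrak u$, and so $XF\in\C F$ for all $X\in\mathfrak u$. By stability, every $gF$ with $g\in{\sf G}^0$ is an eigenvector of $X$. The eigenvalue does not depend on $g$, because ${\sf G}^0$ is connected, and the vectors $gF$ span $V$. So $\mathfrak u$ consists of scalars.

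A Levi subgroup of $\tilde{\sf G}$ preserves a complement of $\rho\tilde V$ in $\tilde V$. In a basis of this complement, every element of $\tilde{\sf G}$ is a scalar times a matrix independent of $\rho$. In particular, the monodromy of $L_\rho$ around $x=1$ has the form
$$
U(\rho)=(1+c\rho)\,U\pmod{\rho^2}.
$$
For every complex $\rho$, the matrix $U(\rho)-1$ has rank at most one \cite[\S2]{BH}. The Wronskian $x^\rho(1-x)^{-\rho-s}$ shows that $\det U(\rho)=e^{-2\pi i(\rho+s)}$. Hence $pc=-2\pi i$, and $c\ne0$. Also $U\ne1$, by irreducibility.

The $2\times2$ minors of $(U-1)+c\rho U$ vanish modulo $\rho^2$. This says that $cU$ induces the zero map from the kernel of $U-1$ to its cokernel. So $\ker(U-1)\subset\im(U-1)$. These spaces have dimensions $p-1$ and $1$. Therefore $p=2$ and $U$ is unipotent, which means that $s\in\Z$. Theorem \ref{second} is proved.\qed

\section{Yukawa couplings and modularity}

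We return to the notation of Theorem \ref{main}, and write $\partial_b$ for the derivatives with respect to the coordinates \eqref{newcoord}. By Griffiths transversality, the Yukawa couplings are
$$
\frac{Q(\omega,\partial_{b_1}\cdots\partial_{b_n}\omega)}{(\Pi^0)^2}
=\frac1{(\Pi^0)^2}\sum_{a_1,\dots,a_n}Q(\omega,\theta_{a_1}\cdots\theta_{a_n}\omega)\prod_{k=1}^n\partial_{b_k}\log z_{a_k},
$$
and the factors $Q(\omega,\theta_{a_1}\cdots\theta_{a_n}\omega)$ are rational functions on $Z$. So these couplings lie in $\CYA$ and have weight $d_{b_1}+\dots+d_{b_n}-2$. For $r=1$, let $C$ be the coupling with all indices equal to $t$. It has weight $-2$. Applying $\partial_t$ to the equation \eqref{anomaly} for the $z_a$, we get
\begin{equation}\label{yukawa}
\frac{\partial C}{\partial E_2}=-\frac{2\pi i}{12}\Big(\F\,\partial_tC+n\,C\,\partial_t\F\Big).
\end{equation}

As a check, take the fourfold over $\mathbb P^3$ of \cite[\S6]{HMY}. There $\langle N_1^2N_2^2\rangle/\langle N_1N_2^3\rangle=4$, so that $t=\tau_2+2\tau_1$ and $P=q_2q_1^2$. The series $(2\pi i)^2\F=\sum\Phi_dP^d$ is the instanton part of the potential called $F^0(\gamma_1)$ there. Equation \eqref{anomaly} becomes
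$$
\frac{\partial\Phi_d}{\partial E_2}=-\frac d{24}\sum_{d'+d''=d}\Phi_{d'}\Phi_{d''}.
$$
For $d=2$ this is $\partial\Phi_2/\partial E_2=-\frac1{12}\Phi_1^2$. The constant $-\frac1{12}$ is the one obtained in \cite{HMY} by fitting an ansatz. In the normalization of that paper, $C=\sum_{d\ge1}C_dP^d$ with $C_1=2\Phi_1$. Then \eqref{yukawa} gives $\partial C_2/\partial E_2=-\frac5{24}C_1^2$, again in agreement with the expansion computed there.

\end{document}
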